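# Rounding up: a short proof that the Lind–Schmidt algebraic actions are Bernoulli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lind and Schmidt proved that the homoclinic map is a measurable isomorphism from the full 3-shift over the free group $\langle a,b\rangle$ to the principal algebraic action defined by $3-a-b$. We give a one-page proof by writing down the inverse. Repeated rounding assigns digits to every point of the compact group, and translation invariance of Haar measure shows that these digits are independent and uniform. Surjectivity, preservation of measure and almost everywhere injectivity then follow formally.

## 1. The theorem

Let $\Gamma$ be a countable group with a homomorphism $[\,\cdot\,]\colon\Gamma\to\mathbb Z$. Let $a,b\in\Gamma$ be distinct elements with $[a]=[b]=1$, and let $M\ge3$ be an integer. The main case is the free group on $a,b$ with $M=3$, where $[s]$ is the exponent sum of $s$.

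Put $\mathbb T=\mathbb R/\mathbb Z$. For $v$ in $\mathbb R^\Gamma$ or $\mathbb T^\Gamma$, define
$$(Dv)_s=Mv_s-v_{sa}-v_{sb}.$$
Thus $Dv=v\cdot f^*$ for $f=M-a-b$. Let
$$X=X_f=\{x\in\mathbb T^\Gamma: Dx=0\},\qquad Y=\{0,1,\dots,M-1\}^\Gamma .$$
Let $\mu$ be the Haar probability measure of the compact group $X$, and let $\nu$ be the uniform product measure on $Y$. The group $\Gamma$ acts on both spaces by the shift $(tx)_s=x_{t^{-1}s}$.

Since $M>2$, the geometric series inverts $D$ on $\ell^\infty(\Gamma,\mathbb R)$:
$$(D^{-1}d)_s=\sum_{n\ge0}M^{-n-1}\sum_{t_1,\dots,t_n\in\{a,b\}}d_{st_1\cdots t_n}. \tag{1}$$
The *homoclinic map* is
$$\phi\colon Y\to X,\qquad \phi(d)=D^{-1}d \bmod 1 .$$
In the notation of [LS] this is $\pi(d\cdot w^\Delta)$. It takes values in $X$ because $D\phi(d)=d\bmod 1=0$.

**Theorem 1** (Lind–Schmidt [LS, Theorems 3.1 and 7.1]). *The map $\phi$ is continuous, equivariant, surjective, and one-to-one off an invariant $\nu$-null set, and $\phi_*\nu=\mu$. Thus $\phi$ is a measurable isomorphism from the Bernoulli shift $(Y,\nu)$ to $(X,\mu)$.*

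### Earlier proofs

The earlier proofs start on $Y$ and solve two separate problems.

*The image measure.* For $3-a-b$, Lind and Schmidt prove surjectivity by a carrying procedure [LS, §4]. They prove $\phi_*\nu=\mu$ by counting carry trees with Catalan numbers and invoking the density of homoclinic points [LS, §6]. A shorter route, due to Hayes, expresses the Fourier coefficients of $\phi_*\nu$ as infinite products and finds a vanishing factor for each nontrivial character of $X$ (see [LS, §7] and [H]).

*Injectivity.* Lind and Schmidt adapt a percolation argument of Einsiedler and Schmidt [ES]. They classify the local patterns by which two preimages can differ, and sum over paths to obtain a bound $(8/9)^n$ [LS, §5]. Li and Liu [LL] treat all positively lopsided $f$, and so prove [LS, Conjecture 8.1]. They divide the bad set according to the size, sign and location of the largest discrepancy and the set of neighbours attaining it. From this they derive a contracting inequality for the measures of certain projections of the pieces. Their Example 4.1 covers $M-a-b$.

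The simplest previous proof that I know of is therefore the Fourier argument together with one of these two injectivity arguments.

### What is new

We start on $X$ instead, and construct an explicit Borel map $\psi\colon X\to Y$ with
$$\phi\circ\psi=\mathrm{id}_X\qquad\text{and}\qquad \psi_*\mu=\nu .$$
These two identities imply the theorem, so **no separate injectivity argument is needed**. There is no bad set to estimate, no case analysis, no Fourier analysis or duality, and no appeal to density of homoclinic points. The only property of $\mu$ used is translation invariance.

Section 2 is the entire proof. Sections 3 and 4 contain supplements, including an answer to a question of Li and Liu.

Some ingredients have precedents. Step 1 is the usual iteration to the least fixed point of a monotone map, in the spirit of the least action principle for sandpiles [FLP]. The link between sandpiles and algebraic actions is developed in [SV]. That adding a homoclinic point adds 1 to a digit, with carries, is the idea behind [LS, §6]. Here we never have to follow the carries. A site of extreme height is also chosen in the Fourier proof [LS, Lemma 7.3].

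## 2. Proof of Theorem 1

The series (1) converges uniformly on $Y$ and commutes with shifts, so $\phi$ is continuous and equivariant.

**Step 1. Rounding up produces digits.** Fix $x\in X$. Put $v^0=0\in\mathbb R^\Gamma$ and define
$$v^{n+1}_s=\text{the least real number that is }\ \ge\frac{v^n_{sa}+v^n_{sb}}{M}\ \text{ and }\ \equiv x_s \pmod 1. \tag{2}$$
Rounding up adds less than 1, so
$$0\le Mv^{n+1}_s-v^n_{sa}-v^n_{sb}<M. \tag{3}$$

Rule (2) is monotone in $v^n$, and $v^1\ge0=v^0$. Hence $v^0\le v^1\le v^2\le\cdots$ coordinatewise. The sequence is bounded, because $v^n\le M$ implies $v^{n+1}<3\le M$. For $n\ge1$ the numbers $v^n_s$ are all congruent to $x_s$ modulo 1. So for each $s$ they are eventually constant. Call the final value $v_s$.

Then $v$ is bounded and $v\bmod1=x$. Since $Dx=0$, the coordinates of $Dv$ are integers, and by (3) they lie in $[0,M)$. Therefore
$$\psi(x):=Dv\in Y\qquad\text{and}\qquad\phi(\psi(x))=v\bmod 1=x .$$
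The map $\psi$ is Borel and equivariant, because each map $x\mapsto v^n$ is.

**Step 2. The digits are independent and uniform.** Fix $s\in\Gamma$ and let
$$H_s=\{t\in\Gamma:\ t\ne s,\ [t]\ge[s]\}.$$
If $t\in H_s$ or $t=s$, then $ta,tb\in H_s$. In particular, by (2), the restriction of $v$ to $H_s$ depends only on the restriction of $x$ to $H_s$.

Let $z=\phi(\delta_s)\in X$, where $\delta_s$ is the indicator function of $\{s\}$. By (1), $z_s=1/M$ and $z=0$ on $H_s$. So replacing $x$ by $x+z$ leaves $v$ unchanged on $H_s$, and changes $v_s$ by $1/M$ plus an integer. Applying $D$ gives
$$\psi(x+z)=\psi(x)\ \text{ on }H_s,\qquad \psi(x+z)_s\equiv\psi(x)_s+1\pmod M. \tag{4}$$

Now fix $d\in Y$, and for finite $K\subset\Gamma$ put
$$C_K=\{x\in X:\psi(x)=d\text{ on }K\}.$$
If $K$ is nonempty, choose $s\in K$ with $[s]$ minimal, so that $K\setminus\{s\}\subset H_s$. Split $C_{K\setminus\{s\}}$ into $M$ pieces according to the value of $\psi(x)_s$. One of the pieces is $C_K$. By (4), translation by $z$ permutes the pieces cyclically, so they have equal Haar measure. Thus $\mu(C_K)=\mu(C_{K\setminus\{s\}})/M$, and by induction $\mu(C_K)=M^{-|K|}$. This says that $\psi_*\mu=\nu$.

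**Conclusion.** Since $\phi\circ\psi=\mathrm{id}_X$, the map $\phi$ is surjective and $\phi_*\nu=\phi_*\psi_*\mu=\mu$. The invariant Borel set
$$Y_0=\{d\in Y:\psi(\phi(d))=d\}$$
contains $\psi(X)$, so $\nu(Y_0)=\mu(\psi^{-1}Y_0)=1$. The restriction $\phi\colon Y_0\to X$ is a bijection with Borel inverse $\psi$. ∎

## 3. Two supplements

The injectivity arguments in [LS] and [LL] show slightly more than Theorem 1 states: almost every $d$ shares its image with no other point of the whole space $Y$. This also follows from the construction, using the reflection symmetry that appears in [LL].

**Proposition 2.** *For $\nu$-almost every $d\in Y$ we have $\phi^{-1}(\phi(d))=\{d\}$.*

*Proof.* Let $d\in Y_0$ and $e\in Y$ have the same image $x$, and put $w=D^{-1}e$. Then $w\ge0$, $w\bmod 1=x$, and $w_s\ge(w_{sa}+w_{sb})/M$ for all $s$. Induction in (2) gives $v^n\le w$ for all $n$. Since $Dv=\psi(x)=d$, we obtain
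$$D^{-1}d\le D^{-1}e. \tag{5}$$

The reflection $\bar d_s=M-1-d_s$ preserves $\nu$, so for almost every $d$ both $d$ and $\bar d$ lie in $Y_0$. By linearity, $\phi(e)=\phi(d)$ implies $\phi(\bar e)=\phi(\bar d)$. Applying (5) to $\bar d$ and $\bar e$ gives $D^{-1}d\ge D^{-1}e$. Hence $e=d$. ∎

**The Lind–Schmidt conjecture.** Let $f=M-\sum_{t\in I}f_t\,t\in\mathbb Z\Gamma$, where $f_t>0$ and $[t]\ge1$ for all $t\in I$, and $\sum_t f_t<M$. Replace $v_{sa}+v_{sb}$ by $\sum_t f_tv_{st}$ throughout, and (1) by the corresponding geometric series. In Step 1, $v^n\le M$ now implies $v^{n+1}<\sum_t f_t+1\le M$. Nothing else changes. So the same page proves [LS, Conjecture 8.1], first established in [LL].

## 4. Signs and matrices

This section is not needed for Theorem 1. It shows that the method covers the full setting of [LL], and also a case left open there.

Let $\Gamma$ be any countable group, and let $P\subset\Gamma\setminus\{1\}$ be a subsemigroup. Let $f=M-g$ be a $q\times q$ matrix over $\mathbb Z\Gamma$. Here $M=\operatorname{diag}(M_1,\dots,M_q)$ with positive integers $M_k$, and the entries $g^{km}$ are supported in $P$, with coefficients of any sign. On functions on $V=\Gamma\times\{1,\dots,q\}$, define
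$$(Dv)_{s,k}=M_kv_{s,k}-\sum_{t,m}g^{km}_t\,v_{st,m}.$$
Let $X=\{x\in\mathbb T^V:Dx=0\}$, with Haar measure $\mu$. Let $Y=\prod_{(s,k)\in V}\{0,\dots,M_k-1\}$, with uniform product measure $\nu$. We assume that

> the real $q\times q$ matrix $B$ with entries $B_{km}=\|g^{km}\|_1/M_k$ has spectral radius less than 1.

Write $D=M(I-A)$ and $A=A^+-A^-$, where
$$(A^\pm v)_{s,k}=M_k^{-1}\sum_{t,m}\max(\pm g^{km}_t,0)\,v_{st,m}.$$
Regard vectors in $\mathbb R^q$ as functions on $V$ that do not depend on $s$. On such functions $A^++A^-$ acts as $B$. Hence $D^{-1}=\sum_{j\ge0}A^jM^{-1}$ exists on $\ell^\infty(V)$, and
$$|D^{-1}e|\le r:=\sum_{j\ge0}B^j\mathbf 1\qquad\text{for all }e\in Y.$$
As before, $\phi(d)=D^{-1}d\bmod1$ defines a continuous equivariant map $Y\to X$.

**Theorem 3.** *The map $\phi$ is surjective, $\phi_*\nu=\mu$, and $\phi^{-1}(\phi(d))=\{d\}$ for $\nu$-almost every $d$. The last assertion also holds for $\lambda^\Gamma$ in place of $\nu$, for any probability measure $\lambda$ on $\prod_k\{0,\dots,M_k-1\}$ with uniform marginals.*

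Right multiplication by a diagonal unit, as in [LL, §4], puts every positively row or column lopsided matrix in the form $M-g$ above. Row lopsided means that $B$ has row sums less than 1. Column lopsided means that $MBM^{-1}$ has column sums less than 1. Either condition implies our assumption. Almost everywhere injectivity in the row case is [LL, Theorem 1.1]. The column case is left open immediately after that theorem, and to my knowledge it is new.

*Proof.* We round up a lower and an upper bound together. Call $w\in\mathbb R^V$ a *lift* of $x\in X$ if $w\bmod1=x$. For any $w\in\mathbb R^V$, let $\lceil w\rceil_x$ be the least lift of $x$ that is $\ge w$. Put $\ell^0=-r$, $u^0=r$, and
$$\ell^{n+1}=\lceil A^+\ell^n-A^-u^n\rceil_x,\qquad u^{n+1}=\lceil A^+u^n-A^-\ell^n\rceil_x .$$
Since $r=Br+\mathbf 1$, we have $\ell^0\le\ell^1\le u^1\le u^0$. By monotonicity, $\ell^n\le\ell^{n+1}\le u^{n+1}\le u^n$ for all $n$. As in Step 1, every coordinate is eventually constant. The limits $\ell\le u$ are bounded lifts of $x$, and are Borel and equivariant in $x$. Define
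$$\psi^-(x)=M(\ell-A^+\ell+A^-u),\qquad \psi^+(x)=M(u-A^+u+A^-\ell).$$
The operators $MA^\pm$ have integer coefficients, so both expressions reduce modulo 1 to $Dx=0$. Their $(s,k)$-coordinates lie in $[0,M_k)$ by the rounding rule. Thus $\psi^\pm(x)\in Y$.

To repeat Step 2 at a site $(s,k)$, take
$$z=D^{-1}\delta_{s,k}\bmod1,\qquad H=\{(t,m)\ne(s,k):s\notin tP\}.$$
Then $z_{s,k}=1/M_k$ and $z=0$ on $H$. At sites of $H\cup\{(s,k)\}$ the operators $A^\pm$ read only sites of $H$. So translation by $z$ fixes $\psi^\pm$ on $H$ and adds 1 modulo $M_k$ at $(s,k)$. Every nonempty finite $K\subset V$ has a site $(s,k)$ with $K\setminus\{(s,k)\}\subset H$: take $s$ minimal for the strict partial order defined by $t\prec s\iff s\in tP$. The induction in Step 2 now gives $\psi^\pm_*\mu=\nu$.

In particular, $\psi^+$ and $\psi^-$ have the same mean at every site. Moreover,
$$\psi^+-\psi^-=M(I-A^+-A^-)(u-\ell).$$
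By shift invariance, $h_k=\int(u-\ell)_{s,k}\,d\mu$ does not depend on $s$. Integrating gives $(I-B)h=0$, so $h=0$. Since $u\ge\ell$, we conclude that $u=\ell$ almost everywhere.

Fix $x$ with $u=\ell$. Then $\psi^+(x)=Du$, so $\phi(\psi^+(x))=x$. Conversely, suppose $e\in Y$ and $\phi(e)=x$. Then $w=D^{-1}e$ satisfies $|w|\le r$ and $w=\lceil Aw\rceil_x$. By induction $\ell^n\le w\le u^n$ for all $n$, so $w=u$ and $e=\psi^+(x)$. Thus $\phi^{-1}(x)=\{\psi^+(x)\}$ for $\mu$-almost every $x$.

It follows that $\phi_*\nu=\phi_*\psi^+_*\mu=\mu$, and that $\nu$-almost every $d$ is alone in its fibre. The compact set $\phi(Y)$ has full Haar measure, so it equals $X$.

Finally, let $d$ have law $\lambda^\Gamma$, and put $x=\phi(d)$ and $w=D^{-1}d$. Then
$$\psi^+(x)-d=M(u-w)-MA^+(u-w)+MA^-(\ell-w).$$
At the site $(s,k)$, the first term on the right is a multiple of $M_k$. The other two are integers determined by $d$ on $sP\times\{1,\dots,q\}$, so they are jointly independent of the uniform digit $d_{s,k}$. Hence $\psi^+(x)_{s,k}$ is uniform, and the same holds for $\psi^-(x)_{s,k}$. The proof that $u=\ell$ used only equality of these means and shift invariance of the law of $x$. So again $u=\ell$ almost surely, and $\phi^{-1}(x)=\{d\}$. ∎
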